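# Broadcast throughput can be approximated within 2 ln(3/2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time $(2\ln\frac32-\varepsilon)$-approximation for maximum weighted throughput in pull-based broadcast scheduling, for every fixed $\varepsilon>0$. Since $2\ln\frac32>0.8109$, this improves the randomized $0.7759$-approximation of Im and Sviridenko. The algorithm builds a potential function from a fractional point and runs local search on it. Each local optimum is either a good schedule or yields a cutting plane that separates the fractional point.

## 1. Introduction

An instance consists of $m$ requests. Request $\rho$ has a page $p_\rho$, a rational weight $w_\rho>0$, and a nonempty window $W_\rho$ of consecutive integer time slots. A schedule broadcasts at most one page per slot. It satisfies $\rho$ if it broadcasts $p_\rho$ in some slot of $W_\rho$, so one broadcast may satisfy many requests. The goal is to maximize the total weight of satisfied requests. We write $\mathrm{OPT}$ for the optimum.

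### Previous results

The problem is NP-hard [7]. The following ratios are known.

| Ratio | Method | Source |
|---|---|---|
| $1/2$ | greedy | Kim and Chwa [13] |
| $3/4$ | dependent rounding | Gandhi, Khuller, Parthasarathy and Srinivasan [10] |
| $\frac12+\frac3{4e}-\varepsilon\approx0.7759$ | configuration LP and $\alpha$-point rounding | Im and Sviridenko [11] |
| $2\ln\frac32-\varepsilon\approx\mathbf{0.8109}$ | local search and cutting planes | **this paper** |

The 2006 conference version of Bansal, Coppersmith and Sviridenko [3] announced a ratio of $5/6$, which is larger than ours. To our knowledge, that claim does not appear in the journal version, although we have not seen a formal retraction. The later paper [11], coauthored by Sviridenko, names $3/4$ as the best previous ratio and presents $0.7759$ as an improvement. We follow [11] in treating $5/6$ as not established, and we know of no improvement since [11].

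The recent advances on non-preemptive throughput [1, 8] concern a different problem, in which each execution serves a single job.

### Our result

Throughout, let $\gamma=2\ln\frac32=0.81093\ldots$

**Theorem 1.** For every fixed $\varepsilon\in(0,1)$, a deterministic algorithm finds a broadcast schedule of weight at least $(\gamma-\varepsilon)\mathrm{OPT}$. Its running time is $(m/\varepsilon)^{2^{O(1/\varepsilon)}}$ times a polynomial in the input length.

This improves the ratio in the throughput theorem of [11] and removes the randomization. The dependence of the running time on $\varepsilon$ is worse than in [11]. Section 7 adds a short proof that there is no PTAS unless P = NP.

### Idea of the proof

Consider replacing a few slots of the current schedule by those of an optimal schedule. A broadcast that is removed can be compensated by inserting the previous or the next optimal broadcast of the same page. If each removal is tied to only one of these two, the ties form a graph of out-degree one. Such a graph can be cut into exchanges of constant size.

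The difficulty is choosing the side. We keep a fractional guess $z$ of the optimal schedule. We tie a removal to the next optimal broadcast exactly when that broadcast comes no later than its median time according to $z$.

Suppose that $z$ fully satisfies a request, and that our broadcast lies at quantile $t\in[0,1]$ of its window. According to $z$, the wrong side is then chosen with probability at most $|t-\frac12|$. We therefore give this broadcast the score $1/(1+|t-\frac12|)$ and run local search on the scores. The resulting ratio is
$$\int_0^1\frac{dt}{1+|t-\frac12|}=2\ln\tfrac32 .$$
If a local optimum is worse than this, it certifies that the guess $z$ was wrong, and we update the guess.

Several general tools are borrowed:

- Local search on an auxiliary potential is the non-oblivious local search of Khanna et al. [12], which Filmus and Ward [9] applied to coverage problems.
- The outer loop follows the round-or-cut paradigm of Carr et al. [6]. See [5, 15] for recent related uses.
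- Lemma 2 is a shifting argument in the style of Baker [2].

The new ingredients are the median rule, its potential, and the resulting cutting planes. The proof of Theorem 1 uses one external result: a concave quadratic function with rational coefficients can be maximized exactly over an explicitly given rational polytope in polynomial time [14].

## 2. Preliminaries

**Normalization.** Discard pages that are never requested, leaving $n\le m$ pages. The window endpoints divide the relevant time range into at most $2m$ segments, and all slots of a segment lie in the same windows. No page needs to be broadcast twice in a segment, so we keep at most $m$ slots of each. The slots are now $1,\dots,T$ with $T\le2m^2$.

We may assume that no slot is idle. Scale the weights so that $\sum_\rho w_\rho=1$. Any single request can be satisfied, so $\mathrm{OPT}\ge1/m$. Set
$$k=\lceil4/\varepsilon\rceil,\qquad K=k2^k,\qquad M=\lceil12m/\varepsilon\rceil,\qquad\delta=1/M,\qquad N=TM.$$

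**Positions and placements.** To make medians nearly exact, we divide slot $t$ into the $M$ *positions* $(t-1)M+1,\dots,tM$. From now on all intervals, including the windows, are intervals of positions.

A *placement* $\sigma$ chooses exactly one *token* $(p,y)$ in each slot, where $p$ is a page and $y$ is a position of that slot. We call it a $p$-token at $y$. Forgetting the positions turns a placement into a schedule.

We work with vectors $x$ that have one coordinate $x_p[i,j]$ for each page $p$ and each interval $1\le i\le j\le N$. For an interval $I$ we also write $x_p(I)$. Empty intervals have value $0$. Define
$$\operatorname{val}(x)=\sum_\rho w_\rho\,x_{p_\rho}(W_\rho).$$

The *incidence vector* $h^\sigma$ of a placement has $h^\sigma_p(I)=1$ if $\sigma$ has a $p$-token in $I$, and $h^\sigma_p(I)=0$ otherwise. Windows consist of whole slots. Hence $\operatorname{val}(\sigma):=\operatorname{val}(h^\sigma)$ is the weight of the corresponding schedule.

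**Profiles.** A *profile* is a vector $z$ with entries in $[0,1]$ such that
$$0\le z_p(J)-z_p(I)\le\delta\tag{1}$$
whenever the interval $I$, possibly empty, is obtained from $J$ by deleting one endpoint. The profiles form a polytope $\mathcal P$ with polynomially many constraints.

Fix an optimal schedule. For $j=1,\dots,M$, let $\tau_j$ be the placement that puts each of its broadcasts at the $j$-th position of its slot. Define
$$z^*=\frac1M\sum_{j=1}^M h^{\tau_j}.\tag{2}$$
A given position holds a token in only one $\tau_j$, so $z^*$ satisfies (1). Thus $z^*\in\mathcal P$ and $\operatorname{val}(z^*)=\mathrm{OPT}$.

**Lemma 2 (small parts).** Let $G$ be a finite directed graph, with loops allowed, in which every out-degree is at most $1$ and every in-degree is at most $2$. There is a random partition of its vertices into parts of size at most $K$ such that each arc has its ends in different parts with probability at most $2/k$.

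*Proof.* Each weak component is either a tree directed towards a root or a directed cycle with trees directed towards it. From each cycle of length greater than $k$, delete one uniformly random arc. Every component now has a *core*, which is a root or a cycle of length at most $k$. The *depth* of a vertex is its directed distance to the core.

Independently choose $j\in\{0,\dots,k-1\}$ uniformly. Delete the arc leaving each vertex whose depth is positive and congruent to $j$ modulo $k$. The parts are the remaining weak components.

Each of the two stages deletes a given arc with probability at most $1/k$. Each part consists of a core or a single vertex, together with vertices that reach it in fewer than $k$ steps. Its size is therefore at most $k(1+2+\dots+2^{k-1})\le K$. ∎

## 3. The potential and the cutting plane

Fix a profile $z$ throughout Sections 3–5.

**Medians.** For a page $p$ and a position $y$, let
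$$q_p(y)=\max\{q\in[y,N]:\ z_p[y,q]\le\tfrac12\}.$$
This is well defined because $z_p[y,y]\le\delta\le\frac12$.

**Scores.** Consider a request $\rho$ with page $p$ and window $[l,r]$. Suppressing the dependence on $\rho$, put
$$Z=z_p[l,r],\qquad\theta=\min\{Z,\tfrac12\},\qquad b(y)=z_p[y,r],\qquad g(t)=\frac1{1+|t-\theta|}.$$
By (1), $b$ is nonincreasing. It goes from $b(l)=Z$ to $b(r+1)=0$ in steps of size at most $\delta$.

The *score* of a position $y\in[l,r]$ is
$$a_\rho(y)=\delta\left\lfloor g(b(y))/\delta\right\rfloor\in[0,1].$$
The rounding only serves to control bit lengths. Since $b$ is monotone and $g$ is unimodal,
$$a_\rho(u)\ge\min\{a_\rho(y),a_\rho(v)\}\quad\text{whenever }y,v\in[l,r]\text{ and }u\text{ is between them.}\tag{3}$$
Here and below, "between" includes the endpoints.

**Potential.** Let $\Phi_\rho(\sigma)$ be the largest score of a $p$-token of $\sigma$ in $[l,r]$, or $0$ if there is no such token. Let
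$$\Phi(\sigma)=\sum_\rho w_\rho\Phi_\rho(\sigma)\in[0,1].$$
Call $\sigma$ *stable* if $\Phi(\sigma')\le\Phi(\sigma)+\delta/T$ for every placement $\sigma'$ that differs from $\sigma$ in at most $K$ slots.

**An affine function.** Now fix a placement $\sigma$ as well. For each request $\rho$ we define an affine function $L_\rho(x)$, whose coefficients depend on $z$ and $\sigma$.

If $\sigma$ does not satisfy $\rho$, set $D_\rho(x)=0$. Otherwise, let $y=y_\rho$ be the leftmost $p$-token of $\sigma$ of maximum score in $[l,r]$, and let $q=q_p(y)$. Set
$$D_\rho(x)=\begin{cases}
x_p[y,r]-x_p[y,q]&\text{(a) if }Z>\frac12\text{ and }q<r,\\[2pt]
x_p[y,q]-x_p[y,r]&\text{(b) if }Z>\frac12\text{ and }q\ge r,\\[2pt]
x_p[l,r]-x_p[y,r]&\text{(c) if }Z\le\frac12.
\end{cases}$$
In case (c) we also have $q\ge r$, because $z_p[y,r]\le Z\le\frac12$.

In each case the second interval is contained in the first. Hence $D_\rho(h^\tau)\in\{0,1\}$ for every placement $\tau$. This quantity will account for the event that $y$ is tied to the wrong side.

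Finally, define
$$L_\rho(x)=\sum_{u=l}^r a_\rho(u)\bigl(x_p[u,r]-x_p[u+1,r]\bigr)-\Phi_\rho(\sigma)\bigl(1+D_\rho(x)\bigr)\tag{4}$$
and $L(x)=\sum_\rho w_\rho L_\rho(x)$.

Section 4 shows that $L$ is small at every placement when $\sigma$ is stable. Section 5 shows that $L$ is large at $z$ unless $\sigma$ is a good schedule.

## 4. The exchange inequality

**Lemma 3.** If $\sigma$ is stable, then every placement $\tau$ satisfies
$$L(h^\tau)\le\delta+\tfrac2k\operatorname{val}(\sigma).$$

*Proof.* Call the tokens of $\sigma$ *old* and the tokens of $\tau$ *new*. When the page is understood, we identify a token with its position.

**Step 1: the exchanges.** The *target* of an old $p$-token $y$ is defined as follows.

- If there is a new $p$-token in $[y,q_p(y)]$, the target is the first such token.
- Otherwise, the target is the last new $p$-token before $y$. If there is none, $y$ has no target.

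For each new token $u$, choose up to two *representatives* among the old tokens with target $u$. One is the closest such token at a position $\le u$. The other is the closest such token at a position $>u$. Draw an arc from the slot of each representative to the slot of $u$.

Every slot holds one old token and one new token. So this graph on the slots has out-degrees at most $1$ and in-degrees at most $2$. Let $\Pi$ be the random partition of the slots given by Lemma 2.

For $S\in\Pi$, let $\sigma_S$ be the placement that agrees with $\tau$ on $S$ and with $\sigma$ elsewhere. There are at most $T$ parts, each of size at most $K$. Stability gives
$$\sum_{S\in\Pi}\bigl(\Phi(\sigma_S)-\Phi(\sigma)\bigr)\le\delta.\tag{5}$$

**Step 2: reduction to one request.** Fix a request $\rho$ with page $p$ and window $[l,r]$. All tokens in the rest of the proof are $p$-tokens. Put
$$A=\Phi_\rho(\sigma),\qquad D=D_\rho(h^\tau),\qquad\Delta_S=\Phi_\rho(\sigma_S)-A.$$
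If $\tau$ satisfies $\rho$, let $v$ be the last new token in $[l,r]$ and put $B=a_\rho(v)$. Otherwise put $B=0$.

For $u\in[l,r]$, the difference $h^\tau_p[u,r]-h^\tau_p[u+1,r]$ equals $1$ if $u=v$ and $0$ otherwise. Therefore
$$L_\rho(h^\tau)=B-A-AD.$$
We will prove
$$\mathbb E\sum_{S\in\Pi}\Delta_S\ \ge\ B-A-AD-\tfrac2kA.\tag{6}$$

If $\sigma$ does not satisfy $\rho$, then $A=0$ and every $\Delta_S$ is nonnegative. If $v$ exists, the part containing its slot contributes at least $B$. So (6) holds.

Now suppose that $\sigma$ satisfies $\rho$. Let $y=y_\rho$ and $q=q_p(y)$, and let $S_y$ be the part containing the slot of $y$. The token $y$ survives in $\sigma_S$ for every other part, so
$$\Delta_S\ge0\quad(S\ne S_y),\qquad\Delta_{S_y}\ge-A.\tag{7}$$
If $\tau$ does not satisfy $\rho$, then $B=0$ and (7) implies (6). It remains to treat the case in which both $y$ and $v$ exist.

**Step 3: if $D=0$, then $y$ has a target between $y$ and $v$.**

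First suppose that $v\ge y$. Then $[y,q]$ contains a new token. This is immediate when $q\ge r$, and it follows from $D=0$ in case (a). The target is therefore the first new token at or after $y$, which lies in $[y,v]$.

Now suppose that $v<y$. Then $[y,r]$ contains no new token. Case (c) would give $D=1$, so it is excluded. In case (a), $[y,q]\subseteq[y,r]$ contains no new token. In case (b), the same conclusion follows from $D=0$. The target is therefore the last new token before $y$, which is $v$.

**Step 4: proof of (6).** Let $S_v$ be the part containing the slot of $v$.

If $S_v=S_y$, then $\Delta_{S_y}\ge B-A$, and so $\sum_S\Delta_S\ge B-A$ by (7). If $S_v\ne S_y$, then $\sigma_{S_v}$ contains both $y$ and $v$, so
$$\Delta_{S_v}\ge\max\{A,B\}-A.\tag{8}$$
Together with (7), this shows that $\sum_S\Delta_S\ge B-2A$ for every outcome of $\Pi$. That proves (6) when $D=1$.

Suppose that $D=0$. Let $u$ be the target of $y$, and let $y'$ be the representative of $u$ on the same side as $y$. Possibly $y'=y$. The token $y'$ is between $y$ and $u$. By Step 3, both $y'$ and $u$ are between $y$ and $v$.

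With probability at least $1-2/k$, the slots of $y'$ and $u$ lie in the same part. On this event, $\sigma_{S_y}$ contains $u$ if that part is $S_y$, and it contains $y'$ otherwise. In either case, (3) gives
$$\Delta_{S_y}\ge\min\{A,B\}-A.$$
If $S_v\ne S_y$, adding (8) and using (7) gives $\sum_S\Delta_S\ge B-A$. We already have this bound when $S_v=S_y$.

Thus the sum is at least $B-A$ with probability at least $1-2/k$, and it is always at least $B-2A$. This proves (6).

**Step 5: summation.** Multiply (6) by $w_\rho$, sum over all requests, and use (5). We obtain
$$\delta\ge L(h^\tau)-\tfrac2k\Phi(\sigma).$$
Scores are at most $1$, so $\Phi(\sigma)\le\operatorname{val}(\sigma)$. The lemma follows. ∎

## 5. The value of $L$ at the profile

**Lemma 4.** For every placement $\sigma$, the function $L$ defined from $z$ and $\sigma$ satisfies
$$L(z)\ge\gamma\operatorname{val}(z)-\operatorname{val}(\sigma)-3\delta.$$

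*Proof.* Fix a request $\rho$, with the notation of Section 3. We bound the two terms of (4) at $x=z$.

**The first term.** The function $g$ is $1$-Lipschitz, and $0\le b(u)-b(u+1)\le\delta$. Hence $a_\rho(u)\ge g(t)-2\delta$ for every $t\in[b(u+1),b(u)]$. These intervals tile $[0,Z]$, so
$$\sum_{u=l}^r a_\rho(u)\bigl(b(u)-b(u+1)\bigr)\ \ge\ \int_0^Z g(t)\,dt-2\delta\ =\ \ln(1+\theta)+\ln(1+Z-\theta)-2\delta.$$
Both $\theta$ and $Z-\theta$ lie in $[0,\frac12]$. On that interval, concavity gives $\ln(1+s)\ge\gamma s$. The first term is therefore at least $\gamma Z-2\delta$.

**The second term.** It vanishes if $\sigma$ does not satisfy $\rho$. Otherwise let $y=y_\rho$ and $q=q_p(y)$. We claim that
$$D_\rho(z)\le|b(y)-\theta|+\delta.$$

- In case (a), $\theta=\frac12$ and $q+1\le r$. Maximality of $q$ gives $z_p[y,q+1]>\frac12$, so $z_p[y,q]>\frac12-\delta$ by (1). Hence $D_\rho(z)\le b(y)-\theta+\delta$.
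- In case (b), $z_p[y,q]\le\frac12=\theta$. Hence $D_\rho(z)\le\theta-b(y)$.
- In case (c), $Z=\theta$. Hence $D_\rho(z)=\theta-b(y)$.

This proves the claim. Since $\Phi_\rho(\sigma)=a_\rho(y)\le g(b(y))$, it follows that
$$\Phi_\rho(\sigma)\bigl(1+D_\rho(z)\bigr)\le\frac{1+|b(y)-\theta|+\delta}{1+|b(y)-\theta|}\le1+\delta.$$

Combining the two bounds gives
$$L_\rho(z)\ge\gamma\,z_p(W_\rho)-h^\sigma_p(W_\rho)-3\delta.$$
Multiply by $w_\rho$ and sum over all requests. ∎

## 6. The algorithm and the proof of Theorem 1

Let $d=nN(N+1)/2$ be the number of coordinates of a profile, and define
$$f(x)=\operatorname{val}(x)-\frac\delta d\,\|x\|_2^2.$$
On $\mathcal P$, the subtracted term lies in $[0,\delta]$.

**Algorithm.** Start with $\mathcal Q=\mathcal P$ and repeat the following steps.

1. Compute the maximizer $z$ of $f$ over $\mathcal Q$.
2. Build the potential $\Phi$ from $z$. Start from any placement $\sigma$. While some change of at most $K$ slots increases $\Phi$ by more than $\delta/T$, make that change. The resulting $\sigma$ is stable.
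3. Build $L$ from $z$ and $\sigma$. If $L(z)\le2\delta+\frac2k\operatorname{val}(\sigma)$, output the schedule of $\sigma$ and stop.
4. Otherwise, add the linear constraint $L(x)\le\delta+\frac2k\operatorname{val}(\sigma)$ to $\mathcal Q$.

**The optimum is never cut off.** By Lemma 3, each added constraint holds at the incidence vector of every placement. By (2), it also holds at $z^*$. Thus $z^*\in\mathcal Q$ throughout, and every computed $z$ satisfies
$$\operatorname{val}(z)\ge f(z)\ge f(z^*)\ge\mathrm{OPT}-\delta.\tag{9}$$

**Approximation ratio.** At termination, Lemma 4 and (9) give
$$\gamma(\mathrm{OPT}-\delta)-\operatorname{val}(\sigma)-3\delta\ \le\ L(z)\ \le\ 2\delta+\tfrac2k\operatorname{val}(\sigma).$$
Since $\gamma<1$ and $\operatorname{val}(\sigma)\le\mathrm{OPT}$, we get
$$\operatorname{val}(\sigma)\ge\left(\gamma-\tfrac2k\right)\mathrm{OPT}-6\delta.$$
Our parameters satisfy $2/k\le\varepsilon/2$ and $6\delta\le\varepsilon/(2m)\le(\varepsilon/2)\mathrm{OPT}$. Therefore $\operatorname{val}(\sigma)\ge(\gamma-\varepsilon)\mathrm{OPT}$.

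**Number of rounds.** Let $z$ and $z'$ be the maximizers in two consecutive rounds, and let $L$ be the function built in the first of them. The point $z'$ satisfies the added constraint, while $z$ violates it by more than $\delta$. So $L(z)-L(z')>\delta$.

By (4), the absolute values of the coefficients in the linear part of $L$ sum to at most $2N+2$. It follows that
$$\|z-z'\|_2\ge\|z-z'\|_\infty\ge\frac\delta{2N+2}.$$
The point $z$ maximizes $f$ over a convex set containing $z'$, so $\nabla f(z)\cdot(z'-z)\le0$. Hence
$$f(z')=f(z)+\nabla f(z)\cdot(z'-z)-\frac\delta d\|z'-z\|_2^2\ \le\ f(z)-\frac{\delta^3}{d(2N+2)^2}.$$
On $\mathcal P$, the function $f$ takes values in $[-\delta,1]$. So the number of rounds is $O(dN^2/\delta^3)$, which is polynomial in $m/\varepsilon$.

**Time per round.** Every coefficient and constant in an added constraint has the form $\sum_\rho w_\rho c_\rho/(kM)$, with integers $|c_\rho|=O(kM)$. Its bit length is therefore polynomially bounded, independently of the round. Step 1 takes polynomial time by [14], and so do Steps 3 and 4.

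Step 2 makes at most $T/\delta$ improvements, because $0\le\Phi\le1$. Each search for an improvement examines at most $(nN+1)^K$ placements. Since $K=2^{O(1/\varepsilon)}$ and $nN$ is polynomial in $m/\varepsilon$, the total time is as claimed. This proves Theorem 1. ∎

## 7. There is no PTAS

The following observation shows that some constant loss is unavoidable. It is simple and may be folklore.

**Proposition 5.** Unless P = NP, maximum broadcast throughput has no PTAS, even when all weights are $1$.

*Proof.* Unless P = NP, MAX-2SAT has no PTAS on instances in which each variable occurs at most three times [4]. Repeatedly fix variables that occur with only one sign and delete the clauses they satisfy. After negating variables where needed, each of the remaining $s$ variables has one or two positive occurrences and exactly one negative occurrence. Let $C^*$ be the optimum of this formula. It has at least $s/2$ clauses, so $C^*\ge s/4$.

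Give variable $i$ three consecutive slots and a page $P_i$. Give each clause its own page. Each slot of variable $i$ has two *legal* pages, one of which is $P_i$. In the middle slot, the other legal page is that of the clause containing the negative occurrence. In the two outer slots, the other legal pages are those of the clauses containing the positive occurrences. A new dummy page replaces a missing second positive occurrence.

Create the following unit-weight requests:

- a one-slot request for each slot and each of its legal pages;
- two requests for $P_i$, one on the first two slots of variable $i$ and one on the last two;
- one request for each clause page, spanning the whole horizon.

Given a truth assignment, broadcast $P_i$ in the middle slot if variable $i$ is true, and in both outer slots if it is false. Fill the remaining slots with their other legal pages. This earns $5s$ plus the number of satisfied clauses.

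Conversely, take any schedule. Giving an idle or illegally used slot a legal page gains $1$ and loses at most $1$. So we may assume that every slot holds a legal page. If a two-slot request of $P_i$ is unsatisfied, give its outer slot to $P_i$. This leaves the one-slot total unchanged, gains $1$, and loses at most one clause request. So we may also assume that all two-slot requests are satisfied.

Set variable $i$ to true exactly when its middle slot holds $P_i$. If it is false, both outer slots hold $P_i$. Hence every clause whose page is broadcast is satisfied by this assignment.

Thus $\mathrm{OPT}=5s+C^*\le21C^*$. A schedule of weight at least $(1-\eta)\mathrm{OPT}$ yields an assignment satisfying at least $(1-21\eta)C^*$ clauses. ∎
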